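\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\title{Near-linear thresholds for the target-free clique conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that combinatorial threshold-linear networks have stable fixed points
with nonclique support at every legal parameter pair $(\varepsilon,\delta)$.
At the standard parameters $\varepsilon=1/4$, $\delta=1/2$ the networks are
nondegenerate, so the target-free clique conjecture fails there. Let $q^*(n)$
be the supremum of $q=\delta(1-\varepsilon)/\varepsilon$ over nondegenerate
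counterexamples on $n$ neurons. It was known that $q^*(n)\to\infty$ and that
$q^*(n)\le n-2$. We prove
\[
 \frac{cn}{\log\log n}\le q^*(n)\le\frac{Cn}{\sqrt{\log\log n}}.
\]
The lower bound is the exact order for counterexamples that persist as
$\varepsilon\to0$ with $\delta/\varepsilon$ fixed, and also for rational
parameters of moderate height.
\end{abstract}

\section{Introduction}

A combinatorial threshold-linear network (CTLN) is an inhibitory rate model
built from a directed graph and parameters $\varepsilon,\delta,\theta$
\cite{MDIC}. Many features of its fixed points can be read from the graph
\cite{CGM19}. The target-free clique conjecture \cite{MDIC} predicted that, in
a nondegenerate CTLN, stable fixed points are supported only on target-free
cliques. This holds for symmetric graphs \cite{CM16} and for several other
classes \cite{CGM24}.

Put $q=\delta(1-\varepsilon)/\varepsilon$, so that the parameters are legal
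when $q>1$. Geneson \cite{Geneson} disproved the conjecture with a six-vertex
graph, at $\delta=29\varepsilon/25$ and small $\varepsilon$. He also proved it
on $n$ vertices for $q\ge n-2-(n-3)\varepsilon/2$. Let $q^*(n)$ be the
supremum of $q$ over nondegenerate CTLNs on $n$ neurons that have a stable
fixed point with nonclique support. Liu \cite{Liu} showed that
$q^*(n)\to\infty$, using small $\varepsilon$ and networks whose size is at
least exponential in $q$. Liu asked whether $q^*(n)$ is $\Omega(\log n)$,
$\Omega(\sqrt n)$, or $\Theta(n)$.

Theorem~\ref{thm:construction} gives a nonclique stable fixed point at every
legal pair $(\varepsilon,\delta)$. For bounded $\delta$ and large $q$, it uses
$O(q\log\log q)$ neurons. In the other direction, Theorem~\ref{thm:upper}
replaces the linear sufficient range by a sublinear one. Together they give,
for large $n$,
\begin{equation}\label{eq:main}
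 \frac{cn}{\log\log n}\le q^*(n)\le\frac{Cn}{\sqrt{\log\log n}}.
\end{equation}
So Liu's first two questions have positive answers and the third has a
negative answer. Our examples have full support, so \eqref{eq:main} also holds
if full support is required, as it is in \cite{Liu}.

The upper bound improves to $Cn/\log\log n$, and is then sharp, in two
settings. One is that of Geneson's example, where a single graph works for all
small $\varepsilon$ at a fixed ratio $\delta/\varepsilon$. The other is that
of rational parameters of height up to about $\exp(n^{1/7})$. For arbitrary
real parameters we do not close the factor $\sqrt{\log\log n}$ in
\eqref{eq:main}. Our constants are large, and we say nothing new about small
$n$.

The construction spreads a fixed negative trace over many eigenvalues near the
imaginary axis. This idea appears in \cite{Liu}, as do twin vertices and
padding by vertices with a single nonedge. Realizing spectra through path
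polynomials is familiar from the nonnegative inverse eigenvalue problem
\cite{BH,KOR}. What keeps our networks small is a hierarchy of Hadamard blocks
whose sizes grow doubly exponentially. The upper bound starts from a trace
count in the spirit of \cite{Geneson}. It also uses a pigeonhole argument over
degree scales, as in circuit lower bounds \cite{Pudlak}, and the central index
of Wiman--Valiron theory \cite{Hayman}.

\section{Networks and witnesses}\label{sec:setup}

The CTLN of a loopless directed graph $G$ on $\{1,\dots,n\}$ is
\[
 \dot x_i=-x_i+\Bigl[\sum_jW_{ij}x_j+\theta\Bigr]_+,
 \qquad
 W_{ij}=\begin{cases}0,&i=j,\\-1+\varepsilon,&j\to i,\\
 -1-\delta,&\text{otherwise}.\end{cases}
\]
Here $\theta>0$, and $(\varepsilon,\delta)$ is \emph{legal} if $\delta>0$ and
$0<\varepsilon<\delta/(1+\delta)$. A fixed point is \emph{stable} if it is
locally exponentially stable. A \emph{clique} has all edges in both
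directions, and it is \emph{target-free} if no other vertex receives edges
from all of its vertices. The network is \emph{nondegenerate} if each
principal submatrix of $I-W$ is nonsingular and stays nonsingular when any one
column is replaced by the all-ones vector $\one$.

We follow the notation of \cite{Geneson}. The \emph{nonedge matrix} $N$ of a
vertex set $\sigma$ is the zero-one matrix with $N_{ij}=1$ exactly when
$i\ne j$ and $j\not\to i$. Write $J=\one\one^T$ and
\[
 t=\frac{1-\varepsilon}{\varepsilon},\qquad
 \beta=1+\frac\delta\varepsilon,\qquad
 \tau=\frac t\beta=\frac{1-\varepsilon}{\varepsilon+\delta}.
\]
Then $q=(\beta-1)(1-\varepsilon)$, legality implies $\beta>2$, and
\[
 K:=\varepsilon^{-1}(I-W)_\sigma=I+\beta N+tJ=I+\beta(N+\tau J).
\]

Call a nonzero zero-one matrix $N$ with zero diagonal a \emph{witness} at
$(\varepsilon,\delta)$ if every eigenvalue of $N+\tau J$ has real part greater
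than $-1/\beta$, and $K^{-1}\one>0$. If the nonedge matrix of all of $G$ is a
witness, then $(\theta/\varepsilon)K^{-1}\one$ is a fixed point with nonclique
full support. Its Jacobian is $-\varepsilon K$, so it is stable. For the
converse we use two standard facts about nondegenerate CTLNs; see \cite{CGM24}
and \cite[Section~2]{Geneson}. If a stable fixed point has nonclique support,
then the nonedge matrix of that support is a witness. A clique supports a
stable fixed point if and only if it is target-free.

The next lemma extends the parity argument of \cite{Geneson}.

\begin{lemma}\label{lem:nondeg}
For a fixed graph, the degenerate parameters lie on finitely many algebraic
curves. For each rational $\beta>2$, only finitely many $t$ are degenerate. If
$\beta=t\ge3$ is an integer, every CTLN is nondegenerate.
\end{lemma}

\begin{proof}
Each relevant determinant of $K$ is an integer polynomial in $(\beta,t)$ with
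constant term $1$. This gives the first claim, and reduction modulo $\beta$
gives the third. At $t=0$ such a polynomial has no rational root $\beta>1$, by
the rational root theorem. So for rational $\beta>2$ it is a nonzero
polynomial in $t$.
\end{proof}

From now on we identify a square matrix $M$ with the weighted digraph that has
an \emph{arc} $i\to j$ of weight $M_{ij}$. Unless stated otherwise, $c$, $C$
and implied constants are absolute, and may change from line to line. Standard
matrix facts are used as in \cite{HJ}.

\section{Counterexamples at all legal parameters}\label{sec:construction}

We first reduce the problem to the construction of a sparse matrix in which
two columns may have negative entries. A \emph{template} is an integer matrix
$M$, indexed by $V\cup\{h,h'\}$, with these properties:
\begin{itemize}
\item the columns indexed by $V$ have entries in $\{0,\dots,16\}$;
\item $M_{ii}=0$ and $M_{ih},M_{ih'}\in\{0,\pm1\}$ for $i\in V$;
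\item $M_{hh}=-5$ and $M_{hh'}=M_{h'h}=M_{h'h'}=0$.
\end{itemize}
Suppose $V$ is partitioned into sets $V_\gamma$, called \emph{kinds}. Let
$V_\alpha$ range over the kinds and the two sets $\{h\},\{h'\}$, and put
\[
 D_{\alpha\gamma}=\max_{i\in V_\alpha}\sum_{j\in V_\gamma}M_{ij},
 \qquad e_\alpha=\sum_\gamma D_{\alpha\gamma}.
\]
For positive integers $Q,\ell$, the template has \emph{size} $(Q,\ell)$ if
some partition into at most $\ell$ kinds satisfies
\begin{equation}\label{eq:size}
 \sum_\gamma|V_\gamma|(e_\gamma+1)\le Q\ell,
 \qquad
 \sum_\gamma D_{\alpha\gamma}(e_\gamma+1)\le Q\quad\text{for all }\alpha.
\end{equation}

\begin{lemma}\label{lem:realize}
Let $M$ be a template of size $(Q,\ell)$, let $\tau_0>0$, and let
$n\ge CQ(\ell+1/\tau_0)$. There is a nonzero $n\times n$ zero-one matrix $N$
with zero diagonal such that, for all $\beta\ge2$ and $\tau\ge\tau_0$:
\begin{enumerate}
\item[(a)] $(I+\beta N)y=\one$ has a positive solution;
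\item[(b)] each eigenvalue of $N+\tau J$ has nonnegative real part or is an
eigenvalue of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=10Q$. We build a loopless digraph $N_0$ with nonnegative integer
weights. Each vertex is \emph{light} or \emph{heavy}, sends total weight $5$
to heavy vertices, and has a \emph{type} $(e,z)$. Regarded as vectors, $e$ and
$z$ will satisfy
\begin{equation}\label{eq:types}
 N_0\one=5\one+e,\qquad N_0e=55H\one+z,\qquad N_0z=85H\one.
\end{equation}

The vertices of $V_\gamma$, and one new vertex $a_\gamma$, are light of type
$(e_\gamma,e_\gamma+1)$. Four more light vertices $A_0,A_1,A_2,A_3$ have types
$(0,1),(1,1),(0,2),(4,2)$. The heavy vertices are $h,h',h_0$, of type
$(11H,13H)$, and some \emph{pads}. The arcs are as follows.
\begin{enumerate}
\item A vertex $i$ of kind $V_\alpha$ sends weight $M_{ij}$ to each $j\in V$,
and $D_{\alpha\gamma}-\sum_{j\in V_\gamma}M_{ij}$ to each $a_\gamma$. Any
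other light vertex, of type $(e,z)$, sends weight $e$ to $A_0$.
\item A light vertex $i$ sends $1+M_{ih}$, $1+M_{ih'}$, $2-M_{ih}-M_{ih'}$ to
$h,h',h_0$, where $M_{ih}=M_{ih'}=0$ for $i\notin V$. Let $(e,z)$ be its type,
and let $(E,Z)$ be the weighted sum of the types that it reaches in rule 1. It
also sends weight $1$ to a pad of type $(11H+z-E,\,33H-Z)$. Vertices of the
same kind share a pad, and every other light vertex has its own.
\item A pad of type $(11H+\xi,33H+\eta)$ sends $H+2\xi-\eta$, $H+\eta$,
$H-\xi$, $8H$ to $A_0,\dots,A_3$.
\item A vertex $i\in\{h,h'\}$ sends $M_{ij}$ to each $j\in V$. If these arcs
have total weight $w$ and weighted type sum $(E,Z)$, then $i$ also sends
$H-2w+E+Z$, $H-E$, $6H+w-Z$, $3H$ to $A_0,\dots,A_3$. The vertex $h_0$ follows
this rule with $w=E=Z=0$.
\item The vertex $h$ sends $5$ to $h_0$. All other heavy vertices send $5$ to
$h$.
\end{enumerate}
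The weights are nonnegative by \eqref{eq:size}, and substitution gives
\eqref{eq:types}.

We compute the spectrum of $N_0$ from a chain of invariant subspaces. Let
$\chi$ be the indicator vector of the heavy vertices. Since $N_0\chi=5\one$,
the space $U=\operatorname{span}(\one,e,z,\chi)$ is invariant. Its
characteristic polynomial is $\lambda\Delta(\lambda)$, where
\[
 \Delta(\lambda)=\lambda^3-5\lambda^2-55H\lambda-85H.
\]
Let $\mathcal B$ consist of $A_0,A_1,A_2$ and their pads $P_0,P_1,P_2$. If
$A_i$ has type $(e,z)$, then $P_i$ has type $(11H+z,33H-e)$. Hence the
restrictions of $\one,e,z,\chi,\chi e,\chi z$ form a basis of
$\mathbb C^{\mathcal B}$, where products are entrywise.

Let $U'$ be the direct sum of $U$ and the vectors vanishing on $\mathcal B$.
Each column of $N_0$ indexed outside $\mathcal B$ is constant on
$\{A_0,A_1,A_2\}$ and on $\{P_0,P_1,P_2\}$. So $U'$ is invariant. The matrix
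on $U'/U$ is obtained by subtracting row $A_0$ from the light rows and row
$P_0$ from the heavy rows, and then deleting the indices in $\mathcal B$. In
this matrix the pads have zero rows, $a_\gamma$ and $A_3$ point only to pads,
and $h_0$ points only to $A_3$. The block on $V\cup\{h,h'\}$ is $M$. Thus the
eigenvalues on $U'/U$ are those of $M$, together with zeros. Finally, on
$\mathcal B$,
\[
 N_0(\chi e)=55H\one+z-\chi z,\qquad
 N_0(\chi z)=85H\one-20H\chi-e+\chi e,
\]
so the eigenvalues on the quotient by $U'$ are $\pm\ii$.

Add a vertex $h_1$ of type $(55H+1,85H)$ that sends $5H-12$, $20H+24$, $0$,
$30H-6$ to $A_0,\dots,A_3$. This preserves \eqref{eq:types} and adds only a
zero eigenvalue. Next replace each vertex $j$ by $\max(1,\max_i(N_0)_{ij})$
copies of the same type, and join every copy of $i$ to the first $(N_0)_{ij}$
copies of $j$. The old and new matrices have the forms $XY$ and $YX$, where
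$Y$ is the copying map. So the nonzero spectrum is unchanged, and
\eqref{eq:types} still holds. The new matrix is zero-one with zero diagonal.
It has $L_0=O(Q\ell)$ arcs: the copies of $V$ send $O(Q\ell)$ arcs, and the
copies of each of the $O(\ell)$ other vertices send $O(Q)$ arcs in total.

Take $C$ large enough that $n\ge L_0$ and $\tau_0n\ge85H$. Bring the number of
vertices up to $n$ by adding vertices of type $(-4,1)$, each with a single
arc, to $h_1$. The resulting matrix $N$ still satisfies \eqref{eq:types}, has
the same nonzero spectrum, and has $L\le2n$ arcs. By \eqref{eq:types},
\begin{equation}\label{eq:resolvent}
 (\lambda I-N)(\lambda^2\one+\lambda e+z)=\Delta(\lambda)\one.
\end{equation}
Every type has $z\ge\max(1,e/2)$, so $\one-\beta e+\beta^2z>0$ for
$\beta\ge2$. At $\lambda=-1/\beta$, equation \eqref{eq:resolvent} says that
$I+\beta N$ maps this vector to a multiple of $\one$. The multiple is positive
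because $N\ge0$. This proves (a).

By \eqref{eq:resolvent} and the rank-one determinant formula, adding $\tau J$
to $N$ replaces the factor $\Delta$ of the characteristic polynomial by
\[
 \lambda^3-b_1\lambda^2+b_2\lambda-b_3,\qquad
 b_1=5+\tau n,\quad b_2=\tau(5n-L)-55H,\quad b_3=85H+\tau\one^Tz.
\]
We have $b_2\ge2\tau n\ge170H$ and $0<b_3\le85H(1+\tau n)$, so $b_1b_2>b_3$.
By the Routh--Hurwitz criterion, the three roots have positive real part. This
proves (b).
\end{proof}

The template will contain a large nonnegative part whose spectrum must be
cancelled. The next two lemmas do this cheaply. Let $F$ be a digraph with
disjoint vertex sets $Y_1,\dots,Y_p$, called \emph{ports}, each of size $s$.
Let $\iota$ be the matrix whose columns are their indicator vectors. We say
that $F$ \emph{presents} a $p\times p$ matrix $T$ if, for every $p\times p$
matrix $X$,
\begin{equation}\label{eq:presents}
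 \det(\lambda I-F-s^{-1}\iota X\iota^T)
 =\lambda^{|F|-p}\det(\lambda I-\lambda^{-1}T-X).
\end{equation}
A digraph without arcs presents $0$. By a Schur complement, adding a vertex
with column $\iota a$ and row $(\iota a')^T$ adds $s\,aa'^T$ to $T$. In
particular, a \emph{relay}, which receives an arc from each vertex of $Y_i$
and sends one to each vertex of $Y_j$, adds $s$ to $T_{ij}$. We write
$\Lambda$ for the adjacency matrix of an undirected path.

\begin{lemma}\label{lem:hadamard}
Let $d$ be a power of two, let $D\le d/2$ divide $p$, and let $m,\mu$ be
positive integers with $m\le6\mu$. Suppose $F$ presents $T=b(mI+\Lambda)$,
where $b=sd/4$. One can add $p/D$ new ports of size $s'=\mu d$ so that, with
respect to these, the digraph presents
\[
 T'=b\bigl((Dm+2D-2)I+\Lambda\bigr).
\]
All new arcs join old and new ports, and have weights in $\{0,\dots,8\}$. Each
vertex of an old port gains out-weight $s'/2$. Each new vertex has out-weight
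at most $8sD$, and sends equal weights to the vertices of any one old port.
\end{lemma}

\begin{proof}
Split the port indices into consecutive groups $\mathcal I$ of size $D$. For
the indices $i$ in a group, choose vectors $\eta_i\in\{\pm1\}^d$ orthogonal to
each other and to $\one$, using the rows of a Sylvester--Hadamard matrix.
Choose functions $\omega_{ij}:\{1,\dots,\mu\}\to\{0,\dots,6\}$ with
$\sum_y\omega_{ij}(y)=(mI+\Lambda)_{ij}$. The new port for $\mathcal I$
consists of the triples $\zeta=(\mathcal I,x,y)$ with $1\le x\le d$ and
$1\le y\le\mu$. Put
\[
 A_{i\zeta}=\begin{cases}(1+\eta_i(x))/2,&i\in\mathcal I,\\
 0,&i\notin\mathcal I,\end{cases}
 \qquad
 A'_{\zeta j}=\sum_{i\in\mathcal I}\frac{1-\eta_i(x)}2\,\omega_{ij}(y).
\]
The arcs from old to new vertices are given by $\iota A$, and those from new
to old by $A'\iota^T$. The claims about weights are immediate.

Let $\kappa$ be the indicator matrix of the new ports, and put
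$\Pi=\kappa\kappa^T/s'$. Row $i$ of $A(I-\Pi)$ equals $\eta_i(x)/2$ on the
port of its group and vanishes elsewhere. By orthogonality,
\[
 sA(I-\Pi)A'=-T,\qquad \frac s{s'}\,\kappa^TA'A\kappa=T'.
\]
Indeed, the second product sums the entries of $T$ over pairs of groups. For a
generic matrix $X'$,
\[
 (\lambda I-\kappa X'\kappa^T/s')^{-1}
 =\lambda^{-1}(I-\Pi)+\kappa(\lambda I-X')^{-1}\kappa^T/s'.
\]
So eliminating the new vertices leaves the left side of \eqref{eq:presents}
with
\[
 X=-\lambda^{-1}T+\frac s{s'}A\kappa(\lambda I-X')^{-1}\kappa^TA'.
\]
The terms containing $T$ cancel. Up to a power of $\lambda$, the full
determinant is therefore
\[
 \det(\lambda I-X')\,
 \det\Bigl(I-\frac{s}{\lambda s'}A\kappa(\lambda I-X')^{-1}\kappa^TA'\Bigr)
 =\det(\lambda I-X'-\lambda^{-1}T'),
\]
where we used $\det(I-YZ)=\det(I-ZY)$. Comparing degrees fixes the power.
\end{proof}

The \emph{path polynomial} from one vertex to another in an acyclic digraph is
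the sum, over all paths, of the product of the weights times
$u^{\text{length}}$. We write $v=u^2$.

\begin{lemma}\label{lem:paths}
Let $r\ge2$ and $Q_0\ge r^7$ be powers of two. Let $c_1,\dots,c_{2r-1}$ be
integers with $|c_j|\le(Q_0/j)^j$. There is an acyclic digraph with a start
and an end vertex whose path polynomial is $\sum_jc_jv^j$. Arcs into the end
have weight $\pm1$, and all others have weight $1$. The remaining vertices can
be split into kinds so that \eqref{eq:size} holds with $Q=O(Q_0)$ and
$\ell=O(\log r)$, also when $V_\alpha$ is the start.
\end{lemma}

\begin{proof}
A \emph{link} of weight $x$ consists of $x$ paths of length two through new
\emph{middle} vertices. It contributes a factor $xv$. For each power of two
$2^a\le r$, put $b=Q_0/2^a$. Create a \emph{spine}
$t_0,t_1,\dots,t_{2^{a+1}-2}$, where $t_0$ is the start and consecutive
vertices are joined by links of weight $b$.

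For $2^a\le j<2^{a+1}$ we have $|c_j|\le b^j$, so $|c_j|=\sum_{i<j}x_ib^i$
with $0\le x_i\le b$. Join $t_{j-1}$ to the end by a link of weight $x_{j-1}$.
For $i\le j-2$, write $x_i=x'\lceil\sqrt b\rceil+x''$ with
$0\le x',x''\le\lceil\sqrt b\rceil$. Join $t_i$ to the end by two chains of
$j-i$ links through new \emph{auxiliary} vertices, with weights
$x',\lceil\sqrt b\rceil,1,\dots,1$ and $x'',1,\dots,1$. Give all these arcs
into the end the sign of $c_j$. The path polynomial is then as required.

Take as kinds each spine without its start, the set of auxiliary vertices, and
the middle vertices sorted by the kind of their successor (the end counting
separately). Then $e_\alpha$ is $O(b)$ on a spine, since $r\sqrt b\le b$. It
is $O(\sqrt{Q_0})$ on auxiliary vertices, at most $1$ on middle vertices, and
$O(Q_0)$ at the start. Every arc has exactly one middle endpoint, which gives
the second bound in \eqref{eq:size}. For the first, each spine and its middle
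vertices contribute $O(Q_0)$. The $O(r^3)$ auxiliary vertices and their middle
vertices contribute $O(r^3\sqrt{Q_0})=O(Q_0)$.
\end{proof}

\begin{lemma}\label{lem:template}
For every sufficiently large power of two $p$, there is a template of size
$(O(p),O(\log\log p))$ whose eigenvalues all have real part greater than
$-8/p$.
\end{lemma}

\begin{proof}
Let $r$ be the least power of two with $2^r\ge512p$, and put $g=512p/r$.

\emph{Step 1: the hierarchy.}
Take blocks $C_1,\dots,C_{2p+1}$ of eight vertices each, with all arcs in both
directions between consecutive blocks. With the even blocks as ports, this
digraph presents $64(2I+\Lambda)$. Define $d_{-1}=16$, $d_0=32$,
$d_{j+1}=d_jd_{j-1}/8$, and
\[
 s_j=2^{j-1}d_{j-1},\qquad b_j=s_jd_j/4,\qquad m_j=6\cdot2^j-4,\qquad
 g_j=2^jb_j=s_js_{j+1}/4.
\]
Then $b_{j+1}=b_jd_j/4$, $m_{j+1}=2m_j+4$, and $b_j/s_{j+1}=d_{j-1}/8$ is an
integer.

At level $j$ we have $p_j=64p/g_j$ ports of size $s_j$, and the digraph
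presents $b_j(m_jI+\Lambda)$. This holds for $j=0$. If $p_j/r>d_j/2$, apply
Lemma~\ref{lem:hadamard} with $d=d_j$, $D=d_j/2$, $\mu=2^j$. The resulting
matrix is entrywise at most $b_{j+1}(m_{j+1}I+\Lambda)$, and the differences
are multiples of $s_{j+1}$. Adding relays brings us to level $j+1$, with
$g_{j+1}=Dg_j$.

At the first level with $p_j/r\le d_j/2$, use $D=p_j/r$ instead, and redefine
$g_{j+1}=Dg_j=g/8$. The resulting entries are at most $6Dg_j$. Adding relays
gives a digraph $F$ that presents $g(I+\Lambda)$ on $r$ ports $Y_1,\dots,Y_r$
of a size $s$ dividing $g$. The numbers $\log_2(d_j/8)$ are Fibonacci numbers,
so there are $O(\log\log p)$ levels.

Take as kinds the union of the odd blocks and, for each $j$, the union of the
level-$j$ ports and the set of level-$j$ relays. By Lemma~\ref{lem:hadamard}
and the identity $s_js_{j+1}=4g_j$, the $p_js_j$ port vertices at level $j$
have out-weight $O(g_j/s_j)$. The $O(p_jg_j/s_j)$ relays have out-weight
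$s_j$. So each kind contributes $O(p_jg_j)=O(p)$ to the first sum in
\eqref{eq:size}. Each kind is adjacent to at most three others. For adjacent
kinds, the product of these out-weight bounds is $O(g_j)$ or $O(g_{j+1})$,
hence $O(p)$. This bounds the second sum.

\emph{Step 2: cancelling the remaining spectrum.}
Let $P(x)=\det(I_r-x(I+\Lambda))$. Let $A(x)=\sum_{j<2r}a_jx^j$ be the
truncated power series of $1/P$. Then $AP=1+x^{2r}B(x)$, where $B$ is an
integer polynomial of degree less than $r$. The eigenvalues of $I+\Lambda$
have modulus at most $3$. Hence, for $1\le j<2r$,
\[
 |a_j|\le3^j\binom{3r}{j}\le\min\{(25r/j)^j,\,72^r\}.
\]
The coefficients of $P$ have absolute sum at most $4^r$, so those of $B$ have
modulus at most $288^r$. Put
\[
 \mathcal P_1(v)=1-A(gv),\qquad \mathcal P_2(v)=(g/s)(gv)^rB(gv).
\]
The terms of $\mathcal P_2$ have degrees $r\le j<2r$. Since $g\le2^r$, their
coefficients have modulus at most $(576g)^j$. So Lemma~\ref{lem:paths} applies
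to both polynomials, with $Q_0=2^{11}rg=2^{20}p$.

Add vertices $h'$ and $o$. Attach the digraph for $\mathcal P_1$ with both its
start and its end at $h'$. Attach the digraph for $\mathcal P_2$ with start
$o$ and end $h'$. Add an arc from $h'$ to each vertex of $Y_1$, and from each
vertex of $Y_r$ to $o$. Call the result $M_1$, and put $u=1/\lambda$.

Eliminating the vertices outside $F$ produces a factor $1-\mathcal P_1$. It
leaves \eqref{eq:presents} with a matrix $X$ whose only nonzero entry is
$X_{r1}=su\mathcal P_2/(1-\mathcal P_1)$. The corresponding cofactor of
$I-gv(I+\Lambda)$ is $(gv)^{r-1}$. Therefore
\[
 \det(I-uM_1)=(1-\mathcal P_1)P(gv)-sv(gv)^{r-1}\mathcal P_2=1,
\]
and $M_1$ is nilpotent. Take $\{o\}$ as one more kind. Since
$\log r=O(\log\log p)$, the bounds \eqref{eq:size} hold with $Q=O(p)$ and
$\ell=O(\log\log p)$.

\emph{Step 3: the damped chain.}
Let $w_j$ be a vector supported on $C_j$, with four entries $1$ and four
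entries $-1$. Every row of $M_1$ is constant on each $C_j$, so $M_1w_j=0$. Add
a vertex $h$ with coordinate vector $w_0$, extend $M_1$ by zeros, and put
\[
 M=M_1+\sum_{j=1}^{2p}(w_jw_{j+1}^T-w_{j+1}w_j^T)
 -5w_0w_0^T-w_1w_0^T+8w_0(\one_{C_1}+w_1)^T.
\]
The entries between consecutive blocks are now $0$ or $2$, with unchanged row
sums. So $M$ is a template of the required size.

The span of $w_0,\dots,w_{2p+1}$ is invariant under $M$. On the quotient $M$
acts as $M_1$, which is nilpotent. On the span, $M$ is tridiagonal of order
$k=2p+2$, its diagonal is $(-5,0,\dots,0)$, and opposite off-diagonal entries
have product $-64$. Its characteristic polynomial is $f_k+5f_{k-1}$, where
$f_0=1$, $f_1=\lambda$, and $f_{j+1}=\lambda f_j+64f_{j-1}$.

Write a root as $\lambda=8(\xi-1/\xi)$ with $|\xi|\ge1$. If $\xi=\pm\ii$, then
$\re\lambda=0$. Otherwise, solving the recurrence gives
\[
 \xi^k(8\xi+5)=(-1/\xi)^k(5-8/\xi),
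\]
so $|\xi|^{2k}\le13/3$. By convexity of $\sinh$ on $[0,\infty)$,
\[
 |\re\lambda|\le8\bigl(|\xi|-|\xi|^{-1}\bigr)
 \le\frac8k\Bigl(\sqrt{13/3}-\sqrt{3/13}\Bigr)<\frac{16}k<\frac8p.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:construction}
Let $\beta_0\ge16$, $\tau_0>0$, and
\[
 n\ge C\beta_0\Bigl(\log\log\beta_0+\frac1{\tau_0}\Bigr).
\]
There is a graph on $n$ vertices, not a clique, whose CTLN has a stable fixed
point with full support for every $\theta>0$ and every legal pair with
$\beta\le\beta_0$ and $\tau\ge\tau_0$. In particular, nonclique stable fixed
points occur at every legal pair.

The network is nondegenerate outside finitely many algebraic curves in the
parameter plane. For each rational ratio $\delta/\varepsilon\in(1,\beta_0-1]$,
it is a nondegenerate counterexample for all sufficiently small $\varepsilon$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:template} with $8\beta_0\le p=O(\beta_0)$, and then apply
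Lemma~\ref{lem:realize}. The eigenvalues of $N+\tau J$ have real part greater
than $-1/\beta_0\ge-1/\beta$, so $K$ is nonsingular. The positive vector $y$
satisfies $Ky=(1+t\one^Ty)\one$, so $K^{-1}\one>0$. Thus $N$ is a witness, and
we take the graph whose nonedge matrix is $N$. The last two assertions follow
from Lemma~\ref{lem:nondeg}, since $t$ and $\tau$ tend to infinity as
$\varepsilon\to0$ at fixed $\beta$.
\end{proof}

\section{A sublinear sufficient range}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $n\ge16$, and let $N$ be a witness of order at most $n$ at legal
parameters.
\begin{enumerate}
\item[(a)] We have $q\le Cn/\sqrt{\log\log n}$.
\item[(b)] If $\tau$ is a ratio of two positive integers that are at most
$\exp(n^{1/7})$, then $q\le Cn/\log\log n$.
\item[(c)] If $N$ is a witness for arbitrarily small $\varepsilon$ at a fixed
ratio $\delta/\varepsilon$, then $\delta/\varepsilon\le Cn/\log\log n$.
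\end{enumerate}
Consequently, when $q>Cn/\sqrt{\log\log n}$, the supports of stable fixed
points of any nondegenerate CTLN on $n$ neurons are exactly its target-free
cliques.
\end{theorem}

The notation in this section is independent of Section~\ref{sec:construction}.
Let $N$ have order $m$ and $L$ arcs. As observed in \cite{Geneson}, the head
of every arc has an outgoing arc. Indeed, $x=K^{-1}\one>0$ makes
$x_i+\beta(Nx)_i$ independent of $i$. If $N_{ij}=1$, this common value exceeds
$x_j$, so row $j$ is nonzero. Hence $N$ has a directed cycle.

Let $\rho$ be the Perron root of the positive matrix $N+\tau J$. Let $\pi>0$
be its left Perron vector, with $\pi^T\one=1$. The matrix
\[
 \widetilde N=N-\one\pi^TN=N+\tau J-\rho\one\pi^T
\]
has the spectrum of $N+\tau J$ with $\rho$ replaced by $0$. Let
$\lambda_1,\dots,\lambda_k$ be its nonzero eigenvalues, and put
$a=\pi^TN\one=-\sum_i\lambda_i$. Since $\re\lambda_i\ge-1/\beta$ and
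$\operatorname{rank}\widetilde N\le\operatorname{rank}N$,
\begin{equation}\label{eq:basic}
 k\le\min(L,n),\qquad 0\le a\le k/\beta,\qquad
 \sum_i|\re\lambda_i|\le2k/\beta.
\end{equation}
From $\rho\pi^T=\pi^TN+\tau\one^T$ we get $\rho=a+\tau m$ and
$a\ge\tau L/\rho$. Thus $L\le a(m+a/\tau)\le an(1+1/t)=an/(1-\varepsilon)$,
and so
\begin{equation}\label{eq:count}
 qL\le na\beta\le nk.
\end{equation}
In case (c) we let $\tau\to\infty$, so that $\pi\to\one/m$, and define
$\widetilde N,\lambda_i,k,a$ using this limit. Then $\re\lambda_i\ge-1/\beta$
and $a=L/m$. So \eqref{eq:basic} and \eqref{eq:count} hold with $q=\beta-1$.

By \eqref{eq:count} we have $q\le n$. We may therefore assume that $n$ is
large and $q\ge n/\log n$. In particular $k/\beta\le\log n$. Put
$\ell=\log\log n$ and
\[
 p(u)=\det(I-uN),\qquad f(u)=\det(I-u\widetilde N),\qquad
 \Phi(R)=\sum_{i=1}^k\log(1+R^2|\lambda_i|^2).
\]
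The rank-one determinant formula gives
\begin{equation}\label{eq:f}
 f(u)=\pi^T\adj(I-uN)\one=p(u)\sum_{j\ge0}\gamma_ju^j,
 \qquad\gamma_j=\pi^TN^j\one.
\end{equation}
For $|u|=R\le\beta/4$ we also have
\begin{equation}\label{eq:twosided}
 \log|f(u)|\le\tfrac12\Phi(R)+2kR/\beta,\qquad
 \log|f(-R)|\ge\tfrac12\Phi(R)-2kR/\beta.
\end{equation}
For the first bound, pair conjugate eigenvalues and use \eqref{eq:basic}. For
the second, use $|1+R\lambda_i|^2\ge(1-2R/\beta)(1+R^2|\lambda_i|^2)$.

\begin{lemma}\label{lem:manyarcs}
We have $L\ge n^{1/6}$.
\end{lemma}

\begin{proof}
Note that $\gamma_{j+1}\le L\gamma_j$. Hence
$\sum_i\lambda_i^2=\tr N^2-2\gamma_2+\gamma_1^2\ge-2La$, and
\[
 \sum_i|\lambda_i|^2=2\sum_i(\re\lambda_i)^2-\sum_i\lambda_i^2\le6L^2/\beta.
\]
So $\sum_i|\lambda_i|\le\eta:=(6L^3/\beta)^{1/2}$. If $\eta\le1$, every
nonconstant coefficient $f_j$ of $f$ has modulus at most $\eta$. Let $j\ge2$
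be the length of a shortest cycle of $N$. Then $p(u)=1-bu^j+\cdots$ with
$b\ge1$. By \eqref{eq:f}, $f_{j-1}=\gamma_{j-1}$ and $f_j=\gamma_j-b$. Thus
$1\le(L+1)\eta$, which also holds if $\eta>1$. It follows that
$24L^5\ge\beta\ge n/\log n$.
\end{proof}

\begin{lemma}\label{lem:scale}
For all $R\ge1$, we have $\Phi(R)\le CR^2L/\ell$.
\end{lemma}

\begin{proof}
Since $\Phi(R)/R^2$ is nonincreasing, it suffices to prove the bound for one
$R\le1$. At least $c\ell$ of the numbers $R=(\log n)^{-2\cdot6^j}$, $j\ge0$,
exceed $n^{-1/24}$. Their intervals $(R^{-1/2},R^{-3}]$ are disjoint. So for
one of them, the vertices whose total degree (in plus out) lies in the
interval have degree sum at most $CL/\ell$. Call these vertices \emph{medium},
and call the others \emph{low} or \emph{high} according to their degree.

Write $N=N_0+N_1+N_2$. Here $N_0$ contains the arcs between low vertices,
$N_2$ contains the arcs meeting a high vertex, and $N_1$ contains the rest. We
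have $\|N_0\|\le R^{-1/2}$, $\tr N_0=0$, $\tr N_0^2\ge0$, and
$|\tr N_0^j|\le\|N_0\|^{j-2}L$ for $j\ge3$. The logarithmic series therefore
gives
\[
 \log\det(I+RN_0)\le R^{5/2}L.
\]
Put $E=(I+RN_0)^{-1}$, so that $\|E\|\le2$. Then
$E(I+R\widetilde N)=I+X+Y$, where
\[
 X=REN_1,\qquad Y=RE(N_2-\one\pi^TN).
\]
The matrix $E$ is block diagonal, and is the identity outside the low
vertices. The matrix $N_1$ has zero diagonal and zero low block. Hence
$\tr X=0$, and the Frobenius norm satisfies $\|X\|_F^2\le CR^2L/\ell$. The
rank $r$ of $Y$ is at most $4LR^3+1$, and $\|I+X+Y\|\le n^2$.

Weyl's inequality for singular values gives
$\sigma_{i+r}(I+X+Y)\le\sigma_i(I+X)$. Using $\log\sigma\le(\sigma^2-1)/2$, we
obtain
\[
 \log|\det(I+X+Y)|\le2r\log n+\tfrac12\bigl(\|I+X\|_F^2-m+r\bigr)
 \le3r\log n+\tfrac12\|X\|_F^2.
\]
Now $R\le(\log n)^{-2}$, and $R^2L\ge n^{1/12}$ by Lemma~\ref{lem:manyarcs}.
So $\log|f(-R)|\le CR^2L/\ell$. The lemma follows from \eqref{eq:twosided}.
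\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $g(u)=u\one^T\adj(I-uN)\one$, an integer polynomial. For finite $\tau$,
put
\[
 F(u)=\det\bigl(I-u(N+\tau J)\bigr)=p(u)-\tau g(u)=(1-\rho u)f(u),
\]
and note that $\rho\le(1+\tau)n$.

In case (b), write $\tau=x/y$, so that $yF$ has integer coefficients. In case
(c), $mf$ has integer coefficients by \eqref{eq:f}. In both cases the leading
coefficient gives $\sum_i\log|\lambda_i|\ge-2n^{1/7}$. Hence, by
Lemmas~\ref{lem:manyarcs} and~\ref{lem:scale},
\[
 k\log4\le\Phi(2)+4n^{1/7}\le CL/\ell.
\]
Now \eqref{eq:count} proves (b) and (c).

For (a), put $\kappa=AL/\sqrt\ell$, where $A$ is a large constant chosen in
Step~2, and put $\omega=L/\log n=o(\kappa)$. By \eqref{eq:count}, it suffices
to prove $a\beta=O(\kappa)$. The difficulty is that the coefficients
$F_j=p_j-\tau g_j$ may be tiny without vanishing.

Let $H_j=\max(|p_j|,|g_j|)$. Hadamard's inequality bounds $p$ and all
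cofactors of $I-uN$ by $\exp(R^2L/2)$ on $|u|=R$. So Cauchy's estimate gives
\begin{equation}\label{eq:height}
 H_j\le n^2R^{-j}\exp(R^2L/2)\quad(0<R\le1),
 \qquad\text{and in particular}\quad H_j\le e^L.
\end{equation}
The integer $z=p_ig_j-p_jg_i$ satisfies $z=F_ig_j-F_jg_i$ and
$\tau z=F_ip_j-F_jp_i$. Consequently,
\begin{equation}\label{eq:parallel}
 |F_i|H_j+|F_j|H_i<\frac{1+\tau}2
 \quad\Longrightarrow\quad (p_i,g_i)\text{ and }(p_j,g_j)\text{ are parallel}.
\end{equation}
If they are parallel and $F_j\ne0$, both are integer multiples of one
primitive vector, and so $|F_i|\le H_i|F_j|$.

\emph{Step 1: the central index moves slowly.}
Put $\lambda_0=\rho$ and $D=k+1=\deg F$. Define
\[
 \psi(R)=\log\max_j|F_j|R^j,\qquad
 \varphi(R)=\frac12\sum_{i=0}^k\log(1+R^2|\lambda_i|^2).
\]
An index attaining the maximum is \emph{central} at $R$. Both functions are
convex in $\log R$, and each central index is a subgradient of $\psi$. The
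derivative of $\varphi$ with respect to $\log R$ is
\[
 \dot\varphi(R)=\sum_{i=0}^k\frac{R^2|\lambda_i|^2}{1+R^2|\lambda_i|^2},
\]
and the second derivative is at most $D/2$. By \eqref{eq:twosided} and
Cauchy's estimate,
\begin{equation}\label{eq:close}
 |\psi(R)-\varphi(R)|\le\mathcal E(R):=\log(D+1)+2DR/\beta
 \qquad(R\le\beta/4).
\end{equation}
Compare difference quotients with step $\sqrt{\mathcal E(eR)/D}$ in $\log R$.
If this step exceeds $1$, use instead that all slopes lie in $[0,D]$. We find
that every index $\nu$ central at $R\le\beta/12$ satisfies
\begin{equation}\label{eq:central}
 |\nu-\dot\varphi(R)|\le C\sqrt{D\,\mathcal E(eR)}
 \le C\bigl(\omega+D\sqrt{R/\beta}\bigr).
\end{equation}
For $R\le\sqrt n$ the right side is $O(\omega)$. So the indices central at
some $R\le\sqrt n$ form a sequence that starts at $0$ and has gaps
$O(\omega)$.

\emph{Step 2: these indices are at most $\kappa$.}
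Suppose not, and let $j_0<\dots<j_s$ be those in $[\kappa/4,\kappa]$. Then
$j_s\ge2j_0$. Put $R_\pm=A^{1/2}\ell^{\pm1/4}$, so that $R_+R_-=A$. In this
step the constants are independent of $A$, and $n$ is large in terms of $A$.
By \eqref{eq:twosided}, Lemma~\ref{lem:scale}, and \eqref{eq:height},
\[
 |F_j|\le(1+\tau)R_+^{-j}e^{C\kappa},\qquad H_j\le R_-^{-j}e^{\kappa}.
\]
Also $R_-^{-O(\omega)}\le e^\kappa$. So for consecutive terms of the sequence,
the left side of \eqref{eq:parallel} is at most
$(1+\tau)A^{-\kappa/4}e^{C\kappa}$. For large $A$, all the nonzero vectors
$(p_{j_i},g_{j_i})$ are therefore parallel, and
$|F_{j_0}|\le H_{j_0}|F_{j_s}|$.

Let $j_0$ be central at $R\le\sqrt n$. Then
$\kappa/4\le\dot\varphi(R)+O(\omega)\le\Phi(R)+O(\omega)$. So
Lemma~\ref{lem:scale} gives $R\ge cR_+>1$. Centrality gives
$|F_{j_s}|\le|F_{j_0}|R^{-j_0}$. Hence
$R^{j_0}\le H_{j_0}\le R_-^{-j_0}e^\kappa$, so $cA\le e^4$. This is false for
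large $A$, and we now fix such an $A$.

\emph{Step 3: extending the range.}
If $D\le4\kappa$, then $a\beta\le k\le4\kappa$ and we are done. So assume
$D>4\kappa$. Let $\nu_0\le\kappa$ be central at $\sqrt n$, and put
$\nu_1=\nu_0+6\omega$. For $j>\nu_1$,
\[
 |F_j|\le|F_{\nu_0}|\,n^{-(j-\nu_0)/2}\le(1+\tau)e^{-2L}.
\]
By \eqref{eq:height} and \eqref{eq:parallel}, each such $j$ satisfies
$|F_j|\le e^L|F_D|$. If $j$ is also central at some $R\ge\sqrt n$, then
$R^{D-j}\le e^L$, so $j\ge D-2\omega$.

A central index can thus pass $\nu_1$ only by a jump of more than $D/2$. By
\eqref{eq:central}, there is a constant $\eta\in(0,1/12)$ such that no such
jump occurs at a radius $R\le\eta\beta$. So all indices central at
$R\le\eta\beta$ are at most $\nu_1$.

\emph{Step 4: bounding the trace.}
Let $\mu(R)=\sum_{i=0}^k\log^+(R|\lambda_i|)$, which by Jensen's formula is
the mean of $\log|F|$ on $|u|=R$. Its slope in $\log R$ is the number $k(R)$
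of indices with $R|\lambda_i|>1$.

Put $R_0=\beta/\ell^2$. A termwise comparison gives
$\varphi-\mu\le\dot\varphi$. So \eqref{eq:close} and \eqref{eq:central} give
$\psi(R_0)-\mu(R_0)\le C\kappa$. Moreover,
\[
 k(R_0)\ge\dot\varphi(\sqrt n)-Dn/R_0^2\ge\nu_1-C\omega.
\]
On $[R_0,\eta\beta]$, the slope of $\psi-\mu$ in $\log R$ is therefore at most
$C\omega$. This interval has logarithmic length at most $2\log\ell$. Hence
$\psi-\mu\le C\kappa$ throughout it.

Now take $R=\eta\beta/e$. Since $\mu\le\psi+\log(D+1)$, we have
\[
 k(R)\le\mu(eR)-\mu(R)\le\nu_1+C\kappa\le C\kappa.
\]
The function $x\mapsto\psi(R)+\log(D+1)-\log|F(Re^{\ii x})|$ is nonnegative
and has mean at most $C\kappa$. Its first Fourier coefficient thus has modulus
at most $C\kappa$. Expanding the logarithm shows that this coefficient equals
\[
 \frac12\sum_{R|\lambda_i|\le1}R\lambda_i
 +\frac12\sum_{R|\lambda_i|>1}\frac1{R\overline{\lambda_i}},
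\]
with sums over $0\le i\le k$. The second sum has modulus at most $k(R)$, and
$\lambda_0$ contributes at most $1$ to the first. So the eigenvalues of
$\widetilde N$ with $R|\lambda_i|\le1$ contribute at most $C\kappa/R$ to $a$.
Each of the at most $k(R)$ others contributes at most $1/\beta$. Thus
$a\beta\le C\kappa$, which proves (a).

The final assertion follows from (a) and the two facts quoted in
Section~\ref{sec:setup}.
\end{proof}

\begin{corollary}\label{cor:main}
The bounds \eqref{eq:main} hold for all large $n$. For every integer $m\ge4$,
the target-free clique conjecture fails at $\varepsilon=1/m$,
$\delta=1-2/m$; the case $m=4$ gives the standard parameters. As $m\to\infty$,
the smallest counterexample at these parameters has $\Theta(m\log\log m)$
neurons.
\end{corollary}

\begin{proof}
At these parameters, $\beta=t=m-1$, $\tau=1$, and $q=(m-1)(m-2)/m>1$. Every
CTLN is nondegenerate by Lemma~\ref{lem:nondeg}.
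Theorem~\ref{thm:construction}, with $\beta_0=\max(16,m)$ and $\tau_0=1$,
gives a counterexample on $n$ neurons for every
$n\ge C\beta_0\log\log\beta_0$. Theorem~\ref{thm:upper}(b) shows that at least
$cm\log\log m$ neurons are needed when $m$ is large. Taking
$m=\lfloor cn/\log\log n\rfloor$ with $c$ small gives the lower bound in
\eqref{eq:main}. The upper bound is Theorem~\ref{thm:upper}(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
M. Boyle and D. Handelman, The spectra of nonnegative matrices via symbolic
dynamics, \emph{Ann. of Math.} 133 (1991), 249--316.

\bibitem{CGM19}
C. Curto, J. Geneson, and K. Morrison, Fixed points of competitive
threshold-linear networks, \emph{Neural Comput.} 31 (2019), 94--155.

\bibitem{CGM24}
C. Curto, J. Geneson, and K. Morrison, Stable fixed points of combinatorial
threshold-linear networks, \emph{Adv. in Appl. Math.} 154 (2024), 102652.

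\bibitem{CM16}
C. Curto and K. Morrison, Pattern completion in symmetric threshold-linear
networks, \emph{Neural Comput.} 28 (2016), 2825--2852.

\bibitem{Geneson}
J. Geneson, A six-neuron counterexample to the target-free clique conjecture,
arXiv:2607.21396 (2026).

\bibitem{Hayman}
W. K. Hayman, The local growth of power series: a survey of the
Wiman--Valiron method, \emph{Canad. Math. Bull.} 17 (1974), 317--358.

\bibitem{HJ}
R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge
University Press, 2013.

\bibitem{KOR}
K. H. Kim, N. S. Ormes, and F. W. Roush, The spectra of nonnegative integer
matrices via formal power series, \emph{J. Amer. Math. Soc.} 13 (2000),
773--806.

\bibitem{Liu}
W. Liu, Unbounded parameter thresholds for non-clique stable fixed points in
combinatorial threshold-linear networks, arXiv:2612.00072 (2026).

\bibitem{MDIC}
K. Morrison, A. Degeratu, V. Itskov, and C. Curto, Diversity of emergent
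dynamics in competitive threshold-linear networks, \emph{SIAM J. Appl. Dyn.
Syst.} 23 (2024), 855--884.

\bibitem{Pudlak}
P. Pudl\'ak, Communication in bounded depth circuits, \emph{Combinatorica} 14
(1994), 203--216.

\end{thebibliography}

\end{document}
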